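\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\lg{\lambda_g}

\begin{document}
\title{Constraining the Yukawa mass of the graviton with the expansion of the Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the range $\lg$ of a Yukawa suppression of the Newtonian potential by means of the cosmic expansion history. For a general non-derivative graviton mass term, we derive an identity that relates $\lg$ to the rate at which this term changes the cosmic acceleration. If its fluctuations have positive energy and $\lg$ is constant, published measurements of the Hubble rate give $\lg>2.7\times10^{23}$\,km (8.7\,Gpc) at 90\% C.L., that is $m_g<7.4\times10^{-34}$\,eV$/c^2$. This is eight orders of magnitude beyond planetary ephemerides, and at least ten times beyond the best published cosmological bound on a Yukawa range. No model of the spatial distribution of dark matter is needed. Weaker hypotheses, and the Lorentz-invariant case, still give bounds above 1\,Gpc.
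\end{abstract}
\maketitle

\section{Introduction}

A massive field mediates a force of finite range. Whether this happens for gravity is usually tested \cite{will,derham} by giving a body at rest the line element (we set $c=1$)
\be\label{eq:yuk}
\begin{split}
ds^2&=-(1+2\Phi)dt^2+(1-2\Phi)d\bm x^2,\\
\Phi&=-\frac{GM}{r}\,e^{-r/\lg}.
\end{split}
\ee
The associated graviton mass is $m_g=\hbar/\lg$.\footnote{Some authors, including those of \cite{bernus}, use $h$ instead of $\hbar$. Our main bound then reads $4.7\times10^{-33}$\,eV$/c^2$.} For $r\ll\lg$, a test body feels the additional outward acceleration
\be\label{eq:acc}
\delta\bm a=\frac{GM}{2\lg^2}\,\frac{\bm r}{r}.
\ee

Bernus et al.\ included this term in a global fit of the ephemeris INPOP and found $\lg>1.83\times10^{13}$\,km at 90\% C.L. \cite{bernus}. Mariani et al.\ have since reached $1.22\times10^{15}$\,km at 99.7\% C.L. \cite{mariani}. Larger systems give stronger limits: about $10^{21}$\,km from galaxy clusters \cite{gupta} and $3\times10^{21}$\,km from cosmic shear \cite{choudhury}. The strongest that we know of is $m_g<5\times10^{-32}$\,eV, from the convergence of the galaxy dipole \cite{loeb}. It corresponds to 0.13 or 0.8\,Gpc, according to whether one converts with $\hbar$ or with $h$.

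In this work we add the assumption that Eq.~\eqref{eq:acc} is caused by a mass term in the gravitational action. We show that $\lg$ must then exceed the Hubble radius if the fluctuations of that term have positive energy. As in \cite{bernus}, the constraint concerns the Newtonian regime. The mass that governs the dispersion of gravitational waves is in general a different parameter.

\section{Importance of the cosmic expansion}

The potential \eqref{eq:yuk} is the point-mass solution of
\be\label{eq:poisson}
\nabla^2\Phi=4\pi G\rho+\mu^2\Phi,\qquad \mu^2=\lg^{-2}.
\ee
The Newtonian potential of a density $\rho$ also solves this equation, with the density $\rho-\mu^2\Phi/4\pi G$. Outside the Solar System, a graviton mass can therefore be absorbed entirely in the dark matter profile. This is an extreme case of the correlations emphasized in \cite{bernus}, and it is why cluster and lensing limits depend on a model of the mass distribution \cite{derham}.

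The homogeneous expansion offers another route. A mass term is equivalent to an elastic medium that fills space \cite{dubovsky,ballesteros}, and $\mu^2\Phi$ is the response of this medium to the strain caused by $\Phi$. The expansion strains the same medium by an amount of order one. One thus expects it to change $H^2$ by about $\mu^2$, where $H$ is the Hubble rate. However, the medium has several independent moduli, and cancellations between them have to be ruled out.

The closest earlier work is that of Comelli, Nesti and Pilo \cite{comelli}, on theories with five degrees of freedom. Their static potential is a sum of two Yukawa terms, and they observed that an equation of state near $-1$ generically pushes both ranges to the horizon scale. This order-of-magnitude statement has a tuned exception. The two amplitudes also diverge in the same limit, so that it does not bound the coefficient in Eq.~\eqref{eq:acc}. Bounds of order $H_0$ are known as well for the mass parameters of individual models \cite{gershtein,defelice}. Our contribution is the identity \eqref{eq:id} below, which excludes cancellations, and the resulting inequality \eqref{eq:main}, whose constant is optimal.

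\section{Modelling of the mass term}

Following \cite{dubovsky}, we write the mass term covariantly with four scalar fields $\phi^a$:
\be\label{eq:action}
\mathcal S=\frac1{16\pi G}\int\!\sqrt{-g}\,(R+2U)\,d^4x+\mathcal S_{\rm matter}.
\ee
Matter is minimally coupled. $U$ is any smooth function of $K^{ab}=g^{\alpha\beta}\partial_\alpha\phi^a\partial_\beta\phi^b$ that is invariant under rotations of the three $\phi^i$. This includes a cosmological constant and all Lorentz-invariant potentials with a flat reference metric. We consider spatially flat expanding solutions, with scale factor $a$, $\phi^0=\phi(t)$ and $\phi^i=x^i$.

Let $n=-\frac12\ln(-K^{00})$, and let the strain $u_{ij}$ be $-\frac12$ times the logarithm of the matrix $K^{ij}$. We denote its trace by $v$ and its traceless part by $\hat u_{ij}$, and we set $\kappa_i=e^{n+v/3}K^{0i}$. Up to cubic terms in $\hat u$ and $\kappa$, rotational invariance gives
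\be\label{eq:U}
U=U(n,v)-\tfrac12S\,\hat u_{ij}\hat u_{ij}+\tfrac12D\,\kappa_i\kappa_i ,
\ee
where $S$ and $D$ depend on $n$ and $v$. For a diagonal metric in the gauge $\phi^a=x^a$, the lapse is $e^n$ and $\sqrt{-g}=e^{n+v}$. Varying the action then yields the density, pressure and shear stress of the medium, each multiplied by $8\pi G$:
\be
\varrho=-U-U_n,\quad P=U+U_v,\quad \Pi_{ij}=-S\hat u_{ij}.
\ee
Subscripts on $U$ denote derivatives. With the notation
\be
\begin{aligned}
Q&=\varrho+P=U_v-U_n, & A&=U_n+U_{nn},\\
B&=U_v+U_{nv}, & C&=U_v+U_{vv},\\
L&=\tfrac23S-C,
\end{aligned}
\ee
first-order variations obey
\be\label{eq:var}
\begin{split}
\delta\varrho&=-A\,\delta n-B\,\delta v,\\
\delta P&=(B-Q)\,\delta n+C\,\delta v.
\end{split}
\ee
Short-wavelength fluctuations of the $\phi^a$ have non-negative energy only if\footnote{Around flat space, $A=m_0^2$, $S=m_2^2$ and $L=m_2^2-m_3^2$ in the notation of \cite{dubovsky}. $S$ is the squared mass of the tensor modes. The theories of \cite{comelli} have $A=0$.}
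\be\label{eq:pos}
A\ge0,\qquad L\ge0,\qquad Q\ge0 .
\ee
These conditions are known \cite{dgnr,celoria}, and are derived again in the Supplemental Material. The last one is the null energy condition. We now apply Eq.~\eqref{eq:var} first to the expansion and then to a body at rest.

During the expansion, $v=3\ln a$. Let $\nu=dn/d\ln a$. The conservation law $d\varrho/d\ln a=-3Q$ becomes
\be\label{eq:bianchi}
A\nu=3(Q-B),
\ee
so that $dP/d\ln a=3C-A\nu^2/3$. It follows that
\be\label{eq:W}
W\equiv-\frac12\frac{d(\varrho+3P)}{d\ln a}=\frac{3Q-9C+A\nu^2}{2}.
\ee

A body at rest produces the perturbed metric $-(1+2\Phi)dt^2+a^2(1-2\Psi)d\bm x^2$ and a longitudinal displacement, $\phi^i=x^i-\xi^i$. We write $\partial_i\xi^i=\sigma\Phi$. At distances where Eq.~\eqref{eq:acc} applies, the medium is a small correction to general relativity, and its response can be evaluated with $\Psi=\Phi$. In the static limit (see Supplemental Material), one then has
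\be
\delta n=\Phi,\qquad \delta v=(\sigma-3)\Phi .
\ee
Since $\partial_j\hat u_{ij}=\frac23\partial_i(\sigma\Phi)$, the medium is in equilibrium when $\delta P+Q\Phi-\frac23S\sigma\Phi=0$. By Eq.~\eqref{eq:var}, this reads\footnote{If $L=0$ and $B\ne3C$, there is no such solution. This is the case of the Fierz--Pauli term, whose linear solution does not have the form \eqref{eq:yuk}. Like \cite{bernus}, we leave aside theories that rely on the Vainshtein mechanism.}
\be\label{eq:eq}
L\sigma=B-3C .
\ee
The medium enters the $R_{00}$ equation through $\frac12(\delta\varrho+3\delta P)$, which is the term $\mu^2\Phi$ of Eq.~\eqref{eq:poisson}. Using Eq.~\eqref{eq:eq} and then Eq.~\eqref{eq:bianchi}, we obtain
\begin{align}
2\mu^2&=3B-3Q-A+(3C-B)(\sigma-3)\nonumber\\
&=6B-3Q-A-9C-L\sigma^2\nonumber\\
&=3Q-9C-A(1+2\nu)-L\sigma^2. \label{eq:mu}
\end{align}
To first order in $\mu^2$, and up to a constant, the potential is $-GM(1/r+\mu^2r/2)$. Hence $\mu^2$ is the coefficient $\lg^{-2}$ that ephemerides fit in Eq.~\eqref{eq:acc}, even when the full potential is not a single exponential.

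Subtracting Eq.~\eqref{eq:mu} from twice Eq.~\eqref{eq:W} eliminates $Q$ and $C$, and leaves
\be\label{eq:id}
\boxed{\,W=\mu^2+\tfrac12A(1+\nu)^2+\tfrac12L\sigma^2\,}
\ee
This identity holds at every epoch and does not require the metric to stay close to the reference metric. If $A\ge0$ and $L\ge0$, it gives $W\ge\lg^{-2}$, whatever the other parameters are.

\section{Evaluation of the effect on the Hubble rate}

Let $s=a^{-2}=(1+z)^2$, and let $y(s)=\varrho/3$ be the contribution of the mass term to $H^2$. Conservation gives $Q=2sy'$. Therefore $\varrho+3P=6(sy'-y)$ and
\be\label{eq:convex}
W=6s^2y''.
\ee
Integrating twice from the present time, we find
\be\label{eq:taylor}
y(s)-y(1)=\frac{Q_0}{2}(s-1)+\int_1^s\frac{s-\tilde s}{6\tilde s^2}\,W\,d\tilde s .
\ee
We now suppose that $\lg$ is constant over the interval, as is done in \cite{choudhury,loeb}. It is in fact enough that $\lg$ was not larger in the past than it is today. Under the conditions \eqref{eq:pos}, the right-hand side of Eq.~\eqref{eq:taylor} is then at least $f(s)/\lg^2$, where
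\be
f(s)=\int_1^s\frac{s-\tilde s}{6\tilde s^2}\,d\tilde s=\frac{s-1-\ln s}{6}.
\ee

Baryons and cold dark matter contribute $\omega(1+z)^3$ to $H^2$, with $\omega$ constant. Any other conserved component that obeys the null energy condition, such as radiation, neutrinos or quintessence, was at least as dense in the past as today. The Friedmann equation thus implies
\be\label{eq:main}
\begin{split}
\Delta(z)&\equiv H^2(z)-H_0^2-\omega\left[(1+z)^3-1\right]\\
&\ge f(s)/\lg^2 .
\end{split}
\ee
For $\lg=\infty$, this is the inequality of Sen and Scherrer \cite{sen}. For finite $\lg$, the function $f$ cannot be improved (see Supplemental Material).

One can dispense with the condition $Q\ge0$ by using one more redshift. Suppose that $\rho+3p$ does not increase with time for the other components, as is true of radiation and neutrinos. By Eq.~\eqref{eq:convex}, applied to each component, $\Delta-f/\lg^2$ is then convex in $s$. It also vanishes at $s=1$. For $0<z_1<z_2$ and $\theta=(s_1-1)/(s_2-1)$, we deduce
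\be\label{eq:three}
\theta\Delta(z_2)-\Delta(z_1)\ge\frac{\theta f(s_2)-f(s_1)}{\lg^2}.
\ee
As $s^{3/2}$ is convex too, this remains true if $\omega$ is replaced by zero. In that form it makes no assumption on the amount of dark matter.

\section{Results}

We use the measurements of Table~\ref{tab:data}, none of which is derived from a particular model of dark energy. The Hubble rate is $H=c/D_H$. The sound horizon $r_d$ and the density $\omega$ come from an analysis of the cosmic microwave background that removes the dependence on the late Universe \cite{lemos}. They do assume standard physics up to recombination. We propagate the errors linearly, treating them as Gaussian and independent.\footnote{$r_d$ and $\omega$ are anticorrelated and $\Delta$ decreases with both, so this overestimates the error on $\Delta$.} Squared rates are given in (km\,s$^{-1}$\,Mpc$^{-1}$)$^2$.

\begin{table}[b]
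\begin{tabular}{lcc}
\hline
Quantity & Value & Ref.\\
\hline
$D_H/r_d$ at $z=2.33$ & $8.600\pm0.066$ & \cite{desi4}\\
$D_H/r_d$ at $z=0.934$ & $17.641\pm0.193$ & \cite{desi2}\\
$r_d$ [Mpc] & $147.46\pm0.28$ & \cite{lemos}\\
$\omega=10^4(\Omega_b+\Omega_c)h^2$ & $1414\pm15$ & \cite{lemos}\\
$H_0$ [km\,s$^{-1}$\,Mpc$^{-1}$] & $70.39\pm1.94$ & \cite{freedman}\\
\hline
\end{tabular}
\caption{Published inputs, with $1\sigma$ errors.}
\label{tab:data}
\end{table}

At $z=2.33$ one has $f=1.280$ and $H=236.4$\,km\,s$^{-1}$\,Mpc$^{-1}$, so that
\be
\Delta=55885-4955-50799=131\pm1071 .
\ee
The error combines 858 from $D_H/r_d$, 212 from $r_d$, 539 from $\omega$ and 273 from $H_0$. By Eq.~\eqref{eq:main}, $\lg^{-2}$ is at most a quantity measured to be $102\pm836$. The one-sided 90\% limit on this quantity is $1174=34.3^2$, which gives
\be\label{eq:result}
\lg>8.7\ {\rm Gpc},\qquad m_g<7.4\times10^{-34}\ {\rm eV}/c^2 .
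\ee
For comparison, a range of 0.8\,Gpc would require $H(2.33)>480$\,km\,s$^{-1}$\,Mpc$^{-1}$, twice the observed value.

For Eq.~\eqref{eq:three} we take $z_1=0.934$ and $z_2=2.33$. Then $\theta=0.2716$, $\theta f(s_2)-f(s_1)=0.111$ and $\Delta(z_1)=13281-4955-8815=-489$. The left-hand side equals $525\pm426$, or $5508\pm423$ if $\omega$ is replaced by zero. Table~\ref{tab:res} collects the resulting limits.

\begin{table}
\begin{tabular}{lccc}
\hline
Hypotheses & Bound on $\lg^{-2}$ & 90\% & 99.7\%\\
\hline
$A,L,Q\ge0$ & $102\pm836$ & 8.7 & 6.1\\
$A,L\ge0$ & $4700\pm3800$ & 3.0 & 2.4\\
$A,L\ge0$, any $\omega\ge0$ & $49600\pm3800$ & 1.28 & 1.22\\
\hline
\end{tabular}
\caption{The last two columns are lower limits on $\lg$ in Gpc. They correspond to $1.28$ and $2.75$ standard deviations.}
\label{tab:res}
\end{table}

The identity \eqref{eq:id} also applies to the Lorentz-invariant theories from which Eq.~\eqref{eq:yuk} is traditionally obtained \cite{visser,finn}, although they contain a ghost. There one expands around $K^{ab}\propto\eta^{ab}$, which we take to be the present state of the medium. Then $Q=0$, and the perturbation of the stress tensor is $-\frac12(\alpha h^\gamma{}_\delta-\beta\,\delta^\gamma_\delta\,h^\epsilon{}_\epsilon)$, with $h^0{}_0=2\delta n$ and $h^i{}_j=2\delta u_{ij}$. Comparison with Eq.~\eqref{eq:var} gives
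\be
A=\beta-\alpha,\quad B=\beta,\quad C=\beta-\tfrac13\alpha,\quad S=\alpha .
\ee
The two potentials of Eq.~\eqref{eq:yuk} are equal, so the shear stress vanishes and $S\sigma=0$. For massive tensor modes this means $\sigma=0$, and Eq.~\eqref{eq:eq} gives $\alpha=2\beta$. Equations \eqref{eq:bianchi} and \eqref{eq:mu} then yield $\nu=3$ and $\mu^2=\alpha=-2A$, whence $W=-3\mu^2$.

Let $q=-\ddot a/aH^2$ and $j=\dddot a/aH^3$. With dust as the only other component, the derivative of the acceleration equation gives
\be\label{eq:jq}
W_0=3H_0^2(j_0+q_0)-\tfrac92\omega .
\ee
For $Q=0$ one has $q_0=-1+3\omega/2H_0^2$, and therefore
\be\label{eq:jerk}
j_0=1-(H_0\lg)^{-2},
\ee
whatever the nonlinear terms, the cosmological constant and the matter density. Cosmographic fits give $j_0=0.255^{+0.087}_{-0.091}$ at fourth order and $0.539^{+0.031}_{-0.030}$ at fifth order, both with $q_0<0$ \cite{camilleri}. The truncation dominates the error, so we only use $|j_0|<2$ and attach no confidence level. Equation \eqref{eq:jerk} then gives $\lg>2.4$\,Gpc.

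For $A,L\ge0$, Eq.~\eqref{eq:jq} similarly gives $\lg^{-2}<6H_0^2$, or $\lg>1.7$\,Gpc today, without assuming that $\lg$ is constant. These last two bounds require $H(z)$ to be smooth enough for a polynomial fit to determine its present derivatives. Those of Table~\ref{tab:res} do not.

\section{Conclusion}

A mass term cannot screen Newtonian gravity without changing the cosmic acceleration, as long as its fluctuations have positive energy. For a constant range, the measured expansion then requires $\lg>2.7\times10^{23}$\,km at 90\% C.L. and $\lg>1.8\times10^{23}$\,km at 99.7\% C.L. Both values exceed the Hubble radius. At equal confidence, they improve on \cite{bernus} by a factor $10^{10}$ and on \cite{mariani} by a factor $10^8$.

This gain rests on the action \eqref{eq:action} and on a homogeneous state of its scalar fields. It does not extend to a second dynamical metric, to extra dimensions, to nonlocal terms, or to the fifth force also considered in \cite{bernus}. Lorentz-violating mass terms with $A<0$ or $L<0$ can evade it too. Ephemeris bounds make no assumption on the origin of Eq.~\eqref{eq:acc} and still apply in those cases.

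\clearpage
\begin{center}\textbf{Supplemental Material}\end{center}

\section{Perturbative analysis}

\emph{Energy of the fluctuations.} At short wavelengths we may work in a local inertial frame and rescale the fields so that the background is $\phi^a=x^a$. Take $\phi^0=t+\chi(t,x)$ and $\phi^1=x-\xi(t,x)$, with primes denoting $\partial_x$. To the order needed,
\be
\begin{aligned}
\delta n&=-\dot\chi+\tfrac12(\dot\chi^2+\chi'^2), & \kappa_1&=\dot\xi+\chi',\\
\delta v&=\xi'+\tfrac12(\dot\xi^2+\xi'^2), & \hat u_{ij}\hat u_{ij}&=\tfrac23\xi'^2 .
\end{aligned}
\ee
With $I=U_v+D$, the quadratic part of Eq.~\eqref{eq:U} is
\be
\begin{split}
U^{(2)}={}&\tfrac12\left[A\dot\chi^2+I\dot\xi^2-(Q-I)\chi'^2-L\xi'^2\right]\\
&+D\dot\xi\chi'-U_{nv}\dot\chi\xi' .
\end{split}
\ee
The terms linear in the velocities drop out of the energy density $\mathcal E$, which leaves
\be
16\pi G\,\mathcal E=A\dot\chi^2+I\dot\xi^2+(Q-I)\chi'^2+L\xi'^2 .
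\ee
This is non-negative if and only if $A\ge0$, $L\ge0$ and $0\le I\le Q$. The conditions \eqref{eq:pos} follow.

\emph{Static limit.} On the expanding background, write $\phi^0=\phi(t+\chi)$ and $\varepsilon=\partial_i\xi^i$. Let $\nabla$ be the gradient with respect to proper distance. Then
\be
\delta n=\Phi-\dot\chi+\nu H\chi,\qquad \delta v=\varepsilon-3\Psi .
\ee
Varying $U$ with respect to the shift gives the momentum density, multiplied by $8\pi G$, as $\bm J=Ia\dot{\bm\xi}-(Q-I)\nabla\chi$. The linearized conservation laws are
\begin{align}
\delta\dot\varrho+3H(\delta\varrho+\delta P)-3Q\dot\Psi+\nabla\!\cdot\!\bm J&=0,\label{eq:c1}\\
\dot{\bm J}+4H\bm J+\nabla\!\left(\delta P+Q\Phi-\tfrac23S\varepsilon\right)&=0.\label{eq:c2}
\end{align}
Consider the response forced by a body at rest, at a physical wavenumber $k\gg H$. Time derivatives are of order $H$. If $Q\ne I$, Eq.~\eqref{eq:c1} gives $\chi=O(H\Phi/k^2)$ and $J=O(H\Phi/k)$ at fixed moduli. The relation $\delta n=\Phi$ and the equilibrium condition used in the main text therefore hold up to relative corrections of order $H^2/k^2$. For the planets, this ratio is below $10^{-26}$. The traceless Einstein equation gives $\Psi-\Phi=O(S\varepsilon/k^2)$, which only affects the next order in the expansion \eqref{eq:acc}.

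\emph{The degenerate case $Q=I$.} Here Eq.~\eqref{eq:c1} no longer forces $\chi$ to be small. Define
\be
Z=\delta\varrho+Q\,\delta v=-A\left(\delta n-\tfrac13\nu\,\delta v\right).
\ee
With Eqs.~\eqref{eq:var} and \eqref{eq:bianchi}, Eq.~\eqref{eq:c1} becomes $\dot Z=-(3+\nu)HZ$. The body does not source $Z$, so its response has $Z=0$.

For a general $\delta n=(1+\zeta)\Phi$, the equilibrium condition is $L\sigma=B-3C+(B-Q)\zeta$. The algebra of the main text then gives
\be
2W-2\mu^2=A(1+\nu+\zeta)^2+L\sigma^2+\zeta Z/\Phi .
\ee
The last term vanishes in both cases, since either $\zeta=0$ or $Z=0$. Hence $A,L\ge0$ implies $W\ge\mu^2$ in the degenerate case as well.

\emph{Optimality.} Choose constants $W>0$ and $\nu<-1$, and set $A=2W/[\nu(1+\nu)]>0$. With $s=e^{-2v/3}$, take
\be
U(n,v)=-\varrho_0-3Wf(s)+\tfrac12A\left(n-\tfrac13\nu v\right)^2 .
\ee
Along $n=\nu v/3$ one finds
\be
\begin{aligned}
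\varrho&=\varrho_0+3Wf, & Q&=\tfrac13W(s-1),\\
B&=Q-\tfrac13A\nu, & C&=Q-\tfrac29Ws+\tfrac19A\nu^2 .
\end{aligned}
\ee
Equation \eqref{eq:bianchi} holds, so this is a cosmological solution. If $D=-Q/2$ and $S$ is large enough, the energy is non-negative over any given interval of past redshifts. Moreover $B=3C$, so $\sigma=0$ and there is no shear stress, as in Eq.~\eqref{eq:yuk}.

Equation \eqref{eq:id} gives the constant range $\lg^{-2}=W/|\nu|$. With dust as the only other component, $\Delta=|\nu|f/\lg^2$. This approaches equality in Eq.~\eqref{eq:main} as $\nu\to-1$.

\section{Discussion}

The full $R_{00}$ equation contains, besides $\nabla^2\Phi$, the terms $3\ddot\Psi+3H(\dot\Phi+2\dot\Psi)+6(\ddot a/a)\Phi$. They are of order $H^2\Phi$ and are already present in general relativity, so we do not count them in $\mu^2$. The meaning of Eq.~\eqref{eq:result} is that the screening due to the mass term is no larger than these ordinary cosmological corrections.

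If $\lg$ varies arbitrarily with time, Eq.~\eqref{eq:taylor} shows that Eq.~\eqref{eq:result} still bounds the mean of $\mu^2$ over $0<z<2.33$, taken with the weight $(s-\tilde s)/\tilde s^2$.

The result is stable against the choice of data. With $H_0=67.4\pm0.5$ or $73.0\pm1.0$\,km\,s$^{-1}$\,Mpc$^{-1}$, the 90\% limit becomes 7.8 or 10\,Gpc. With the value $D_H/r_d=8.632\pm0.101$ obtained from the acoustic peak alone \cite{desi2}, it becomes 8.5\,Gpc. The last line of Table~\ref{tab:res} depends on the early Universe only through $r_d$, and its 90\% limit stays above 1.2\,Gpc if $r_d$ changes by 10\%.

Finally, Bernus et al.\ \cite{bernus} showed that a limit is overestimated when correlated parameters are frozen at their values in general relativity. The inequalities \eqref{eq:main} and \eqref{eq:three} hold for every function $U$ and every initial condition that satisfy their hypotheses. Readjusting the mass term or the cosmological constant therefore cannot weaken them.

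\end{document}
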